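\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{corollary}[Theorem]{Corollary}

\newcommand{\Tnr}{T_{n,r}}
\newcommand{\Gnr}{G_{n,r}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\CCn}{\mathfrak{C}_{n}}
\newcommand{\CCnr}{\mathfrak{C}_{n,r}}
\newcommand{\Rnr}{\mathcal{R}_{n,r}}
\newcommand{\TBnr}{\mathcal{TB}_{n,r}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Automorphisms of the generalised Thompson groups \texorpdfstring{$\Tnr$}{T(n,r)}:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A 2019 paper of Olukoya identifies $\Aut(\Tnr)$ with the group of those homeomorphisms of Cantor space which are given by bi-synchronizing transducers and respect the cyclic order. We give a short proof of this theorem from first principles, without Rubin's theorem or any other reconstruction theorem. H\"older's theorem on free actions, whose brief proof we include, forces every automorphism to permute the subgroups $T^0_x$ of elements acting trivially near a point $x$ of Cantor space. This produces the conjugating homeomorphism directly on Cantor space, and an argument of Elliott then shows that it is synchronizing. We finish by deducing that $\Tnr$ has the $R_\infty$ property.
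\end{abstract}

\section{Introduction}

The paper \cite{Olukoya} of Olukoya describes the automorphisms of the generalised Thompson group $\Tnr$ as elements of the rational group $\Rnr$, the group of homeomorphisms of the Cantor space $\CCnr$ represented by finite transducers \cite{GNS,BCMNO}. In this article we give a short and self-contained proof of that description.

The automorphisms of Thompson's group $T_{2,1}$ were determined by Brin \cite{Brin}, and those of $T_{n,n-1}$ were studied by Brin and Guzm\'an \cite{BG}. Bi-synchronizing transducers were introduced by Bleak, Cameron, Maissel, Navas and Olukoya \cite{BCMNO} to describe $\Aut(\Gnr)$. Analogous descriptions have since been given for the groups $dV_n$ by Elliott \cite{Elliott} and for the groups $F_n$ by Golan \cite{Golan}. All of these works rest on a reconstruction theorem of the kind proved by Rubin \cite{Rubin}.

We prove the following, which is Theorems 1.1 and 5.3 of \cite{Olukoya}. Throughout, $n\ge2$ and $r\ge1$.

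\begin{Theorem}\label{thm:main}
Every automorphism of $\Tnr$ is conjugation by a unique homeomorphism of $\CCnr$. A homeomorphism of $\CCnr$ normalises $\Tnr$ if and only if it is bi-synchronizing and preserves or reverses the cyclic order. Thus $\Aut(\Tnr)$ is isomorphic to the subgroup $\TBnr$ of $\Rnr$ formed by these homeomorphisms.
\end{Theorem}

\begin{corollary}\label{cor:G}
The group $\Aut(\Tnr)$ embeds in $\Aut(\Gnr)$.
\end{corollary}

The proof in \cite{Olukoya} has three stages. First, Rubin's theorem realises an automorphism on the circle. (It does not apply on Cantor space, where the action is not locally dense.) Second, a lemma from \cite{BG} is used to lift the resulting map to Cantor space. Third, the study of local actions in \cite{BCMNO} is adapted to $\Tnr$, using tail equivalence and a transitivity result for pairs of cones. Later work shortens two of these stages. Belk, Elliott and Matucci \cite{BEM} prove Rubin's theorem using algebraic disjointness and ultrafilters, and Elliott \cite{Elliott} obtains synchronization by conjugating one prefix replacement at a time.

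Our contribution is to dispense with the first two stages. Supports in Cantor space are clopen. By compactness, the points of the space can therefore be recovered once we know that automorphisms preserve the property of fixing some cone pointwise. Lemma~\ref{lem:key} proves this in one paragraph. That the resulting homeomorphism respects the cyclic order is seen by comparing point stabilisers. For the third stage we use Elliott's argument, which needs only one cone to be moved and so applies to $\Tnr$.

The ingredients of Lemma~\ref{lem:key} are classical: H\"older's theorem (see \cite{Ghys}), a weak form of the known description of centralisers of piecewise linear maps \cite{BS,Matucci}, and a standard observation on groups with elements of small support. We prove all three. The general idea of recovering points from subgroups goes back at least to Whittaker \cite{Whittaker}.

The proof of Theorem~\ref{thm:main} is complete by the end of Section~\ref{sec:sync}. In Section~\ref{sec:R} we add a short proof of the other result named in the title of \cite{Olukoya}, which for $T_{2,1}$ is due to Burillo, Matucci and Ventura \cite{BMV} and to Gon\c{c}alves and Sankaran \cite{GS}.

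\begin{Theorem}\label{thm:R}
Each group $\Tnr$ has the $R_\infty$ property.
\end{Theorem}

\section{Preliminaries and the groups \texorpdfstring{$\Gnr$ and $\Tnr$}{G(n,r) and T(n,r)}}

Maps act on the right. For a group $H$ we write $H'$, $H''$ and in general $H^{(d)}$ for the terms of its derived series.

Let $X_n=\{0,\dots,n-1\}$ and $\CCn=X_n^\omega$. The space $\CC=\CCnr$ consists of the infinite words $\dot ax$ with $0\le a<r$ and $x\in\CCn$. Closing up its lexicographic order gives a \emph{cyclic order} on $\CC$. An \emph{address} is a non-empty finite prefix $u$ of a point of $\CC$, and $U_u=\{ux\mid x\in\CCn\}$. We call $U_u$ a \emph{cone} when $|u|\ge2$. Thus cones are proper clopen subsets of $\CC$, and they form a basis for its topology.

The group $G=\Gnr$ consists of the homeomorphisms of $\CC$ which act, on each cone $U_u$ of some finite partition into cones, as a \emph{prefix replacement} $ux\mapsto vx$. By compactness, a homeomorphism lies in $G$ as soon as it is a prefix replacement near every point. The group $T=\Tnr$ consists of the elements of $G$ which preserve the cyclic order. We write $N(T)$ for its normaliser in the homeomorphism group of $\CC$.

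\begin{lemma}\label{lem:move}
For any cones $U_u$ and $U_v$ there is $g\in T$ with $(ux)g=vx$ for all $x\in\CCn$.
\end{lemma}

\begin{proof}
Partition $\CC$ once by the addresses of length $|u|$ and once by those of length $|v|$. Each partition has at least two members, and their sizes are both congruent to $r$ modulo $n-1$. Subdividing a cone adds $n-1$ members, so we can equalise the sizes without touching $U_u$ in the first partition or $U_v$ in the second. Now match the cones in cyclic order, starting with $U_u$ and $U_v$.
\end{proof}

The \emph{support} $\supp(g)$ of $g\in T$ is the closure of the set of points of $\CC$ moved by $g$. A prefix replacement with $u\ne v$ fixes at most one point, so $\supp(g)$ is a finite union of cones. In particular it is clopen. For a cone $U$ and a point $x\in\CC$, put
\[
T_U=\{g\in T\mid \supp(g)\subseteq U\},\qquad T^0_x=\{g\in T\mid x\notin\supp(g)\}.
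\]

\section{Passing from Cantor space to the circle}

Reading $x=\dot ax_1x_2\ldots$ as the number $\bar x=a+\sum_i x_in^{-i}$ exhibits the circle $S_r=\R/r\Z$ as a quotient of $\CC$. Write $x\simeq y$ if $\bar x=\bar y$. An $n$-adic point of $S_r$ has two preimages, which are adjacent in the cyclic order and end in $00\ldots$ and $(n-1)(n-1)\ldots$ respectively. Every other point has one preimage. We call the image of a cone a \emph{standard arc}.

Each $g\in T$ induces an orientation preserving, piecewise linear homeomorphism of $S_r$, with finitely many breakpoints and with slopes powers of $n$. Prefix replacements cannot exchange the two kinds of ending, so $g$ fixes $x$ if and only if it fixes $\bar x$. In particular $T$ acts faithfully on $S_r$.

\begin{lemma}\label{lem:bump}
Let $I\subset S_r$ be a closed arc with distinct $n$-adic endpoints. Some element of $T$ moves exactly the interior points of $I$. In particular, every cone is the support of an element of $T$.
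\end{lemma}

\begin{proof}
Cut $I$ into at least two standard arcs, and then cut the first and the last of these into $n$ equal parts. Let $t_0,\dots,t_N$ be all the division points, in order. Take the map which fixes $t_0$, $t_N$ and the complement of $I$, sends $t_j$ to $t_{j+n-1}$ for $1\le j\le N-n$, and is affine in between. It sends standard arcs to standard arcs, so lies in $T$, and it moves every interior point of $I$ forward.
\end{proof}

\begin{lemma}\label{lem:order}
Every $h\in N(T)$ induces a homeomorphism of $S_r$, and preserves or reverses the cyclic order of $\CC$.
\end{lemma}

\begin{proof}
If $x\simeq y$ then $x$ and $y$ have the same stabiliser in $T$. If not, Lemma~\ref{lem:bump} provides an element moving $x$ and fixing $y$. So $\simeq$ is the relation of having equal stabilisers. It is therefore preserved by $h^{\pm1}$, and $h$ induces a homeomorphism of $S_r$.

According to the orientation of that homeomorphism, $h$ preserves or reverses the order of all triples with distinct images in $S_r$. Such triples are dense among triples of distinct points of $\CC$, on which the order is locally constant.
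\end{proof}

Conversely, a homeomorphism which preserves or reverses the cyclic order preserves adjacency, and so preserves $\simeq$. The order condition in Theorem~\ref{thm:main} is thus equivalent to the condition that $x\simeq y$ exactly when $xh\simeq yh$.

We need two more facts about the circle. The first is H\"older's theorem, with its usual proof.

\begin{lemma}\label{lem:holder}
A group of orientation preserving homeomorphisms of $S_r$, in which no non-trivial element has a fixed point, is abelian.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of all lifts of its elements to $\R$, and let $\tau\in\Gamma$ be the central element $t\mapsto t+r$. Distinct elements of $\Gamma$ agree nowhere. Pointwise comparison is therefore a total order on $\Gamma$, invariant under multiplication on either side.

Suppose that $a^{-1}ba=bc$ with $c\ne1$. Exchanging $a$ and $b$ if necessary, and then changing $a$ by a power of $\tau$, we may assume $c>1$ and $1\le a<\tau$. For $k\ge1$ we have $(bc)^k=a^{-1}b^ka<b^k\tau$. On the other hand $(bc)^k\ge b^kc^k$ if $cb\ge bc$, and $(bc)^k\ge c^kb^k$ otherwise. In both cases $c^k<\tau$. So the increasing sequence $(0)c^k$ converges, and its limit is fixed by $c$, a contradiction.
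\end{proof}

\begin{lemma}\label{lem:centraliser}
Let $1\ne b\in T$ have a fixed point in $S_r$, and let $Z$ be the centraliser of $b$ in $T$. Then $Z''$ fixes $\supp(b)$ pointwise.
\end{lemma}

\begin{proof}
As $b$ is piecewise linear, the boundary $E$ of its fixed set in $S_r$ is finite. The group $Z$ permutes $E$ preserving the cyclic order, hence through a cyclic group, so $Z'$ fixes $E$ pointwise. The one-sided slopes at points of $E$ are homomorphisms from $Z'$ to an abelian group, so each $g\in Z''$ is the identity near $E$.

If $b$ moves $t\in S_r$, then $tb^k$ converges to a point of $E$ as $k\to\infty$. Thus $g$ fixes $tb^k$ for large $k$. Since $g$ commutes with $b$, it fixes $t$.
\end{proof}

\section{Automorphisms of \texorpdfstring{$\Tnr$}{T(n,r)} as homeomorphisms}

In this section we show that $\Aut(T)\cong N(T)$.

\begin{lemma}\label{lem:commute}
Let $U$ be a cone and $d\ge0$. Then $T_U^{(d)}\ne1$, and any $g\in T$ which centralises $T_U^{(d)}$ fixes $U$ pointwise.
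\end{lemma}

\begin{proof}
We use induction on $d$. Suppose the first assertion holds for all cones, as it does for $d=0$ by Lemma~\ref{lem:bump}. If $g$ moves a point of $U$, choose a cone $V\subseteq U$ disjoint from $Vg$. A non-trivial $f\in T_V^{(d)}$ does not commute with $g$, because $g^{-1}fg$ is supported in $Vg$. This proves the second assertion. It follows that $T_U^{(d)}$ has trivial centre, so $T_U^{(d+1)}\ne1$.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:key}
Let $\varphi\in\Aut(T)$, let $U$ be a cone, and let $H$ be the pointwise stabiliser of $U$ in $T$. Then $H\varphi$ fixes some cone pointwise.
\end{lemma}

\begin{proof}
The group $T_U\varphi$ is not abelian, by Lemma~\ref{lem:commute}. By Lemma~\ref{lem:holder} it contains an element $b\ne1$ with a fixed point in $S_r$. Choose a cone $V\subseteq\supp(b)$. Since $H$ commutes with $T_U$, the group $H\varphi$ centralises $b$. By Lemma~\ref{lem:centraliser}, $H''\varphi$ fixes $V$ pointwise, and so commutes with $T_V$. Hence $T_V\varphi^{-1}$ commutes with $H''$, which contains $T_W''$ for every cone $W$ disjoint from $U$. Lemma~\ref{lem:commute} now gives $T_V\varphi^{-1}\le T_U$, so $T_V\varphi^{-1}$ commutes with all of $H$. Thus $H\varphi$ commutes with $T_V$, and it fixes $V$ pointwise by Lemma~\ref{lem:commute}.
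\end{proof}

\begin{proposition}\label{prop:spatial}
For each $\varphi\in\Aut(T)$ there is a unique homeomorphism $h$ of $\CC$ with $g\varphi=h^{-1}gh$ for all $g\in T$.
\end{proposition}

\begin{proof}
Note first that $T^0_x\le T^0_z$ implies $x=z$. Otherwise some cone contains $z$ but not $x$, and this cone is the support of an element.

Fix $x\in\CC$. Finitely many elements of $T^0_x$ fix a common cone pointwise, and by Lemma~\ref{lem:key} so do their images under $\varphi$. The clopen sets $\CC\setminus\supp(g\varphi)$, for $g\in T^0_x$, therefore have the finite intersection property. By compactness they have a common point $y$, that is, $T^0_x\varphi\le T^0_y$. In the same way $T^0_y\varphi^{-1}\le T^0_z$ for some $z$. Then $T^0_x\le T^0_z$, so $z=x$ and $T^0_x\varphi=T^0_y$.

Thus $\varphi$ permutes the distinct subgroups $T^0_x$, and the rule
\begin{equation}\label{eq:h}
T^0_x\varphi=T^0_{xh}
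\end{equation}
defines a bijection $h$ of $\CC$. This rule says that $(\supp g)h=\supp(g\varphi)$ for all $g\in T$. Supports form a basis of the topology, so $h$ is a homeomorphism. Applying $\varphi$ to the identity $T^0_{xg}=g^{-1}T^0_xg$ gives $T^0_{xgh}=T^0_{xh(g\varphi)}$, whence $gh=h(g\varphi)$. Finally, any homeomorphism inducing $\varphi$ satisfies \eqref{eq:h}, so $h$ is unique.
\end{proof}

\section{The group \texorpdfstring{$N(\Tnr)$ is equal to $\TBnr$}{N(T(n,r)) is equal to TB(n,r)}}\label{sec:sync}

A \emph{transducer} over $\CC$ has a set of states, one of which is the initial state $q_0$. The state $q_0$ reads dotted letters, and every other state reads letters of $X_n$. On reading a letter, the transducer writes a finite, possibly empty, word and passes to a state other than $q_0$. Both the word and the new state are determined by the letter and the current state. The transducer \emph{represents} $h$ if, started at $q_0$ with any input $x\in\CC$, it writes $xh$.

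A finite transducer is \emph{synchronizing at level $k$} if, for each $w\in X_n^k$, reading $w$ leads from all non-initial states to the same state. A homeomorphism is \emph{synchronizing} if it is represented by such a transducer for some $k$. It is \emph{bi-synchronizing} if its inverse is synchronizing as well.

Every homeomorphism $h$ of $\CC$ is represented by its \emph{minimal transducer} $A_h$, which may be infinite \cite{GNS,BCMNO}. We recall the construction. For an address $u$, let $\theta(u)$ be the longest common prefix of the points of $(U_u)h$, and define the \emph{local action} $h_u$ on $\CCn$ by
\[
(ux)h=\theta(u)\,(x)h_u .
\]
The states of $A_h$ are the distinct maps $h_u$, together with the initial state $h_\epsilon=h$. On reading $i$, the state $h_u$ writes the longest common prefix of the words $(ix)h_u$ and passes to $h_{ui}$. As $h_{ui}$ is the map $x\mapsto(ix)h_u$ with that prefix removed, this depends only on $i$ and the map $h_u$. After reading an address $u$ the transducer has written $\theta(u)$, so by continuity $A_h$ represents $h$.

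The proof of the next lemma is Elliott's \cite[Section~4]{Elliott}, which in turn streamlines \cite{BCMNO}.

\begin{lemma}\label{lem:sync}
If $h\in N(T)$, then $A_h$ is finite and synchronizing.
\end{lemma}

\begin{proof}
Put $v=\dot00$ and let $u$ be an address of length $3$. Take $g\in T$ as in Lemma~\ref{lem:move} and put $f=h^{-1}gh\in T$, so that $(vx)h=(ux)hf$ for all $x\in\CCn$. By uniform continuity there is $k$ such that, for every word $w$ over $X_n$ with $|w|\ge k$, the set $(U_{uw})h$ lies in a cone on which $f$ is a single prefix replacement. This one replacement turns $(uwx)h$ into $(vwx)h$ for every $x$. Removing longest common prefixes gives
\[
h_{uw}=h_{vw}\qquad\text{whenever }|w|\ge k.
\]
There are finitely many $u$, so one value of $k$ serves for all of them.

Thus, if $z$ is an address with $|z|\ge k+3$, we may shorten $z$ without changing $h_z$ by replacing its first three letters with $v$. Repeating this, we find that $h_z=h_{vw}$, where $w$ consists of the last $k$ letters of $z$. So $A_h$ is finite and is synchronizing at level $k+2$.
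\end{proof}

\begin{lemma}\label{lem:converse}
If $h$ is a synchronizing homeomorphism, then $h^{-1}Gh\le G$.
\end{lemma}

\begin{proof}
Represent $h$ by a transducer which is synchronizing at level $k$. Let $g\in G$ act on a cone $U_u$ by $ux\mapsto vx$, and let $w\in X_n^k$. The inputs $uw$ and $vw$ lead from $q_0$ to the same state, writing words $a$ and $b$, say. If that state writes $y$ on input $x$, then $(uwx)h=ay$ and $(vwx)h=by$. So $h^{-1}gh$ acts as $ay\mapsto by$ on the open set $(U_{uw})h$. Such sets cover $\CC$, and hence $h^{-1}gh\in G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:G}]
By Proposition~\ref{prop:spatial}, conjugation gives an isomorphism $N(T)\to\Aut(T)$. If $h\in N(T)$, then $h$ preserves or reverses the cyclic order by Lemma~\ref{lem:order}, and it is bi-synchronizing by Lemma~\ref{lem:sync} applied to $h$ and $h^{-1}$.

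Conversely, suppose $h$ has these two properties. Lemma~\ref{lem:converse}, applied to $h$ and $h^{-1}$, shows that $h$ normalises $G$. Conjugation by $h^{\pm1}$ takes maps preserving the cyclic order to maps preserving it, so $h$ normalises $T$. This proves the theorem.

We have also seen that $N(T)$ acts on $G$ by conjugation. The action is faithful, since it is already faithful on $T$, and the corollary follows.
\end{proof}

Lemma~\ref{lem:sync} concerns the minimal transducer, while Lemma~\ref{lem:converse} allows any transducer. So Theorem~\ref{thm:main} holds whether or not minimality is required in the definition of bi-synchronizing.

\section{The \texorpdfstring{$R_\infty$}{R-infinity} property for \texorpdfstring{$\Tnr$}{T(n,r)}}\label{sec:R}

The $R_\infty$ property for $T$ asserts that, for each $\varphi\in\Aut(T)$, the relation $g\sim f^{-1}g(f\varphi)$, where $f\in T$, has infinitely many classes. As in \cite{Olukoya}, we distinguish classes by periodic orbits when $\varphi$ preserves orientation, and by germs at a fixed point when it reverses orientation. The use of an invariant product of slopes comes from \cite{BFG}.

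\begin{proof}[Proof of Theorem~\ref{thm:R}]
Write $f\varphi=hfh^{-1}$ with $h\in N(T)$. Then $g_1\sim g_2$ exactly when $g_1h$ and $g_2h$ are conjugate by an element of $T$. So we must find infinitely many $T$-conjugacy classes in the coset $Th=hT$. By Lemma~\ref{lem:order}, $h$ acts on $S_r$. It permutes the $n$-adic points, as these are the points with two preimages.

\medskip
\noindent\textbf{The map $h$ preserves orientation.} Let $m\ge2$, and choose disjoint closed arcs $I_j$, $j\in\Z/m\Z$, in cyclic order and with $n$-adic endpoints. We construct $g\in T$ with $I_jhg\subseteq I_{j+1}$ for all $j$.

Cut $S_r$ into standard arcs so that each $I_jh$ is a union of pieces, say $a_j$ of them. Cut a second copy of $S_r$ into very short standard arcs, and for each $j$ in turn choose a block of $a_j$ consecutive pieces inside $I_{j+1}$. There is room to slide each block so that the gap after the previous block has the same number of pieces, modulo $n-1$, as the corresponding gap between the arcs $I_jh$. The last gaps then also agree modulo $n-1$, because both totals are congruent to $r$. No gap is empty, so subdividing within gaps makes corresponding numbers equal. Matching the pieces defines $g$.

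Now $(hg)^m$ maps $I_0$ into itself, so $hg$ has a point of least period $m$. All periodic points of an orientation preserving circle homeomorphism have the same least period. Different values of $m$ therefore give different conjugacy classes.

\medskip
\noindent\textbf{The map $h$ reverses orientation.} By Lemma~\ref{lem:move} we may change $h$ within its coset so that it fixes $0\in S_r$. Let $K$ be the stabiliser of $0$ in $T$, and let $\chi\colon K\to\R_{>0}$ be the product of the two one-sided slopes at $0$. The germs of $K$ on either side of $0$ form an infinite cyclic group, identified with $\{n^k\mid k\in\Z\}$ by the slope. Conjugation by $h$ exchanges these two groups and takes contractions to contractions. So it exchanges the two slopes, and leaves $\chi$ invariant.

Lemma~\ref{lem:bump}, applied to $[0,1/n]$, gives $s\in K$ with $s\chi\ne1$. If $g\in K$ conjugates $s^jh$ to $s^kh$, then $g^{-1}s^j(hgh^{-1})=s^k$, and applying $\chi$ gives $j=k$.

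Suppose that three of the elements $s^kh$ were conjugate under $T$ to the same map. That map reverses orientation, so it has exactly two fixed points, and each of the three conjugators sends $0$ to one of them. Two conjugators would then agree at $0$, making two of our elements conjugate under $K$. This is impossible, so the elements $s^kh$ lie in infinitely many $T$-conjugacy classes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEM} J.~Belk, L.~Elliott and F.~Matucci, \emph{A short proof of Rubin's theorem}, arXiv:2203.05930.

\bibitem{BCMNO} C.~Bleak, P.~Cameron, Y.~Maissel, A.~Navas and F.~Olukoya, \emph{The further chameleon groups of Richard Thompson and Graham Higman: automorphisms via dynamics for the Higman groups $G_{n,r}$}, arXiv:1605.09302.

\bibitem{BFG} C.~Bleak, A.~Fel'shtyn and D.~L.~Gon\c{c}alves, \emph{Twisted conjugacy classes in R.~Thompson's group $F$}, Pacific J. Math. \textbf{238} (2008), 1--6.

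\bibitem{Brin} M.~G.~Brin, \emph{The chameleon groups of Richard J.~Thompson: automorphisms and dynamics}, Publ. Math. IH\'ES \textbf{84} (1996), 5--33.

\bibitem{BG} M.~G.~Brin and F.~Guzm\'an, \emph{Automorphisms of generalized Thompson groups}, J. Algebra \textbf{203} (1998), 285--348.

\bibitem{BS} M.~G.~Brin and C.~C.~Squier, \emph{Presentations, conjugacy, roots, and centralizers in groups of piecewise linear homeomorphisms of the real line}, Comm. Algebra \textbf{29} (2001), 4557--4596.

\bibitem{BMV} J.~Burillo, F.~Matucci and E.~Ventura, \emph{The conjugacy problem in extensions of Thompson's group $F$}, Israel J. Math. \textbf{216} (2016), 15--59.

\bibitem{Elliott} L.~Elliott, \emph{A description of $\Aut(dV_n)$ and $\operatorname{Out}(dV_n)$ using transducers}, arXiv:2009.05450.

\bibitem{Ghys} \'E.~Ghys, \emph{Groups acting on the circle}, Enseign. Math. (2) \textbf{47} (2001), 329--407.

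\bibitem{Golan} G.~Golan, \emph{Higman--Thompson groups $F_n$ all the way down}, arXiv:2607.04038.

\bibitem{GS} D.~L.~Gon\c{c}alves and P.~Sankaran, \emph{Twisted conjugacy in Richard Thompson's group $T$}, preprint, 2013.

\bibitem{GNS} R.~I.~Grigorchuk, V.~V.~Nekrashevich and V.~I.~Sushchanski\u{\i}, \emph{Automata, dynamical systems, and groups}, Proc. Steklov Inst. Math. \textbf{231} (2000), 128--203.

\bibitem{Matucci} F.~Matucci, \emph{Algorithms and classification in groups of piecewise-linear homeomorphisms}, Ph.D. thesis, arXiv:0807.2871.

\bibitem{Olukoya} F.~Olukoya, \emph{Automorphisms of the generalised Thompson groups $T_{n,r}$ and the $R_\infty$ property}, arXiv:1908.03816, version of August 2019.

\bibitem{Rubin} M.~Rubin, \emph{On the reconstruction of topological spaces from their groups of homeomorphisms}, Trans. Amer. Math. Soc. \textbf{312} (1989), 487--538.

\bibitem{Whittaker} J.~V.~Whittaker, \emph{On isomorphic groups and homeomorphic spaces}, Ann. of Math. (2) \textbf{78} (1963), 74--91.

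\end{thebibliography}

\end{document}
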